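\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,parskip}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RE}{\textnormal{\textsf{RE}}}
\newcommand{\init}{\mathrm{init}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\twonorm}[1]{\lVert#1\rVert_2}
\newcommand{\ip}[1]{\langle#1\rangle}

\begin{document}

\title{A short proof of sparse oracle inequalities\\ for the Thresholded Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a linear model $Y=X\beta+\epsilon$ in which many nonzero coefficients
may lie below the noise level. Zhou (2023) proved that, under a restricted
eigenvalue condition, thresholding the Lasso and refitting by least squares
selects fewer than $2s_0$ variables and has squared $\ell_2$ loss
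$O(s_0\sigma^2\log p/n)$, where $s_0$ is the essential sparsity of $\beta$.
We give a short, self-contained proof of this theorem, including its explicit
constants. The proof never estimates the $\ell_2$ error of the Lasso. The
inequality that limits the number of selected variables also allows the
discarded coefficients to be replaced by a sparse vector, and a single
projection identity then gives the loss of the refitted estimator. The
argument covers a wider range of thresholds and yields a smaller error bound.
\end{abstract}

\section{Introduction}
\label{sec:intro}

We observe $Y=X\beta+\epsilon$, where $X$ is a fixed $n\times p$ matrix with
$p\ge2$ and columns of $\ell_2$ norm $\sqrt n$, and
$\epsilon\sim N(0,\sigma^2I_n)$. The vector $\beta\in\R^p$ is $s$-sparse: its
support $S$ has at most $s$ elements. When some nonzero coefficients are too
small to detect, $S$ cannot be recovered. One can still ask for a small model
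on which least squares estimates $\beta$ almost as well as an oracle would.

Put $\lambda=\sqrt{2\log p/n}$ and fix $d_0,C_4>0$. The \emph{Thresholded
Lasso} of Zhou \cite{Zhou09,Zhou10,Zhou23} is computed as follows.
\begin{itemize}
\item[Step 1] Take any Lasso \cite{Tib96} solution with penalty
$\lambda_n=d_0\lambda\sigma$,
\[
\beta_{\init}\in\arg\min_{b\in\R^p}\ \frac1{2n}\twonorm{Y-Xb}^2+\lambda_n\norm{b}_1 .
\]
\item[Step 2] Select $I=\{j:|\beta_{\init,j}|\ge t_0\}$, where
$t_0=C_4\lambda\sigma$.
\item[Step 3] Let $\hat\beta$ be the least squares estimator among the vectors
supported on $I$.
\end{itemize}
The main theorem of \cite{Zhou23} bounds the size of $I$ and the $\ell_2$ loss
of $\hat\beta$, with no lower bound on the nonzero coefficients.

\noindent{\bf Contributions.}
We give a simpler proof of that theorem. The proof in \cite{Zhou23} bounds the
$\ell_2$ error of $\beta_{\init}$ in three regimes, one of which needs the
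block decomposition of Cand\`es and Tao \cite{CT07}. It deduces a bound on the
omitted true coefficients $\beta_{I^c}$, and passes that bound through Step~3
by means of restricted orthogonality constants. None of these stages occurs
here. We work with the discarded \emph{estimated} coefficients
$(\beta_{\init})_{I^c}$, which are smaller than $t_0$ by construction. The only
facts needed about the Lasso are its prediction error and the $\ell_1$ norm of
its tail. The proof occupies Section~\ref{sec:proofs} and relies on no result
from the literature.

\noindent{\bf Notation and definitions.}
We follow the notation of \cite{Zhou23}, except that $v_J$ always denotes the
vector in $\R^p$ that equals $v$ on $J\subseteq[p]=\{1,\dots,p\}$ and vanishes
elsewhere. We write $x\vee y=\max(x,y)$. The orthogonal projection onto the
span of the columns of $X$ indexed by $J$ is $P_J$.

The sparse eigenvalues $\Lambda_{\min}(m)$ and $\Lambda_{\max}(m)$ are the
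minimum and maximum of $\twonorm{Xv}^2/(n\twonorm{v}^2)$ over nonzero
$m$-sparse $v$, with $\Lambda_{\max}(0)=0$. The restricted eigenvalue condition
$\RE(m,k_0,X)$ of \cite{BRT09} says that, for some finite $K$,
\begin{equation}
\label{eq:RE}
\twonorm{v_J}\le K\,\twonorm{Xv}/\sqrt n
\quad\text{whenever } |J|\le m \text{ and } \norm{v_{J^c}}_1\le k_0\norm{v_J}_1 .
\end{equation}
The least such $K$ is $K(m,k_0)$. It is nondecreasing in $k_0$. Testing with a
coordinate vector shows that $K(m,k_0)\ge1$ and
$\Lambda_{\min}(m)\le1\le\Lambda_{\max}(m)$ for $m\ge1$.

\subsection{Sparse oracle inequalities}

The essential sparsity $s_0$ \cite{CT07} is the least integer with
\begin{equation}
\label{eq:s0}
\sum_{j=1}^p\min(\beta_j^2,\lambda^2\sigma^2)\le s_0\lambda^2\sigma^2 .
\end{equation}
As in \cite{Zhou23} we assume $s_0\ge1$, that is, $\beta\ne0$. Let $T_0$ index
$s_0$ largest coordinates of $\beta$ in absolute value. Since $s_0\le|S|$, we
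have $T_0\subseteq S$. Minimality of $s_0$ gives
\[
s_0\lambda^2\sigma^2\le 2\log p\,\Big(\frac{\sigma^2}{n}
+\sum_{j=1}^p\min\Big(\beta_j^2,\frac{\sigma^2}{n}\Big)\Big).
\]
A squared loss of order $s_0\lambda^2\sigma^2$ is therefore within a
logarithmic factor of the ideal risk of \cite{DJ94,CT07}. Such a bound,
together with $|I|=O(s_0)$, is called a \emph{sparse oracle inequality}.

For $a\ge0$, let
\[
\T_a=\big\{\norm{X^T\epsilon/n}_\infty\le\sqrt{1+a}\,\lambda\sigma\big\}.
\]
The Gaussian tail bound and a union bound give
$\mathbb P(\T_a^c)\le(\sqrt{\pi\log p}\;p^a)^{-1}$. All arguments below are
deterministic on $\T_a$.

\noindent{\bf Organization of the paper.}
Section~\ref{sec:main} states the theorem, a sharper form of it and two lemmas,
and then discusses earlier work. Section~\ref{sec:sketch} outlines the
argument, Section~\ref{sec:proofs} gives the proofs, and
Section~\ref{sec:conclusion} concludes.

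\section{The Thresholded Lasso estimator}
\label{sec:main}

We abbreviate
\[
K_3=K(s_0,3),\quad K_4=K(s_0,4),\quad L=\Lambda_{\max}(s-s_0),\quad
M=\Lambda_{\max}(2s_0),\quad \mu=\Lambda_{\min}(2s_0).
\]
The constants of \cite{Zhou23} are
\begin{align*}
D_1&=\Big(\frac{L}{d_0}+\frac94d_0K_3^2\Big)\vee 4d_0K_4^2\vee\frac{3L}{d_0},\\
D_0'&=D\vee d_0K_4^2\vee\big(K_3\sqrt L+3d_0K_3^2\big).
\end{align*}
There $D\ge0$ is a further constant that involves restricted orthogonality. Our
proof works for every value of $D$, including $D=0$.

\begin{theorem}[{\bf Ideal model selection}; {\cite[Theorem 2.1]{Zhou23}}]
\label{thm:zhou}
Suppose that $\RE(s_0,4,X)$ holds and that
$0<\Lambda_{\min}(2s)\le\Lambda_{\max}(2s)<\infty$. Let $a\ge0$,
$d_0\ge2\sqrt{1+a}$ and $C_4\ge D_1$. Then on $\T_a$, and hence with
probability at least $1-\mathbb P(\T_a^c)$,
\[
|I|\le s_0(1+D_1/C_4),\qquad |I|<2s_0,\qquad |I\cup S|\le s+s_0,
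\]
and $\twonorm{\hat\beta-\beta}^2\le D_4^2\,s_0\lambda^2\sigma^2$, where
\begin{equation}
\label{eq:D4}
D_4^2=\big((D_0'+C_4)^2+1\big)
\Big(\frac32+\frac{(\Lambda_{\max}(2s)-\Lambda_{\min}(2s))^2}{2\Lambda_{\min}^2(2s_0)}\Big).
\end{equation}
\end{theorem}

The first two inequalities are written as one chain in \cite{Zhou23}. We
separate them because $s_0(1+D_1/C_4)=2s_0$ at $C_4=D_1$, where $|I|<2s_0$
nevertheless holds. The statement in \cite{Zhou23} also refers for $D_0'$ to
the display of a larger constant $D_0$. We use the smaller constant, so both
readings are covered.

Theorem~\ref{thm:zhou} follows from the next result by comparing constants.
Define
\[
D_*=\frac{2L}{d_0}\vee\Big(\frac{L}{d_0}+\frac94d_0K_4^2\Big).
\]

\begin{theorem}[{\bf A sharper form}]
\label{thm:main}
Suppose that $\RE(s_0,4,X)$ holds. Let $a\ge0$, $d_0\ge2\sqrt{1+a}$ and
$C_4\ge D_*$. Then on $\T_a$ we have $|I\setminus T_0|\le s_0D_*/C_4$, the
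estimator $\hat\beta$ is unique, and
\begin{equation}
\label{eq:main}
\twonorm{\hat\beta-\beta}^2\le
\Big(1+\frac1\mu\big(C_4\sqrt M+2\sqrt L+\tfrac52d_0K_3\big)^2\Big)s_0\lambda^2\sigma^2 .
\end{equation}
\end{theorem}

\subsection{The thresholding rules}

The first lemma contains all that we use about Step~1.

\begin{lemma}[{\bf Prediction and $\ell_1$ bounds for the Lasso}]
\label{lem:lasso}
Suppose that $\RE(s_0,4,X)$ holds and $d_0\ge2\sqrt{1+a}$. Let
$h=\beta_{\init}-\beta_{T_0}$. Then on $\T_a$,
\[
\twonorm{Xh}/\sqrt n\le\big(\sqrt L+\tfrac32d_0K_3\big)\lambda\sigma\sqrt{s_0}
\qquad\text{and}\qquad
\norm{h_{T_0^c}}_1\le D_*\lambda\sigma s_0 .
\]
\end{lemma}

The second lemma will be applied to the vector $g$ of coefficients discarded in
Step~2. It makes no assumption on the number of nonzero entries of $g$.

\begin{lemma}[{\bf A deterministic bound for the discarded coefficients}]
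\label{lem:round}
Suppose that $\mu>0$. Let $t>0$, let $U\subseteq[p]$ with $s_0\le|U|\le2s_0$,
and let $g\in\R^p$ satisfy
\[
\twonorm{g_U}\le t\sqrt{s_0},\qquad \norm{g_{U^c}}_\infty\le t,\qquad
\norm{g_{U^c}}_1\le(2s_0-|U|)\,t .
\]
If $f$ is supported on $U$ and $\twonorm{Xf}^2\le\ip{Xf,Xg}$, then
$\twonorm{f}\le t\sqrt{s_0M/\mu}$.
\end{lemma}

\subsection{Discussions}

Lemma~\ref{lem:lasso} is shorter than the Lasso analysis in
\cite[Theorem 2.4 and Lemma 3.3]{Zhou23} because it asks for less. The weak
coefficients $\beta_{T_0^c}$ can push $h$ out of the cone in \eqref{eq:RE}.
In that event the basic inequality for the Lasso still bounds $\twonorm{Xh}$
and $\norm{h_{T_0^c}}_1$ in one line each. It is the bound on
$\twonorm{h_{T_0}}$ that needs the block decomposition, and we do not use that
bound.

The remaining steps in \cite{Zhou23} are the estimate of
$\twonorm{\beta_{I^c}}$, the lemma on least squares with missing variables, and
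the bound on restricted orthogonality constants (Lemmas 2.3, 2.7 and 2.8
there). They are replaced by Lemma~\ref{lem:round} and
identity~\eqref{eq:identity}. Every vector to which we apply a lower eigenvalue
bound is $2s_0$-sparse. Thus $\Lambda_{\min}(2s)$ does not appear in
Theorem~\ref{thm:main}, as anticipated in \cite[Section 3, comment (b)]{Zhou23}.
Moreover, the coefficient of $C_4^2$ in \eqref{eq:main} is the sparse condition
number $M/\mu$, whereas the one in \eqref{eq:D4} grows at least quadratically
in that number.

\subsection{Background and related work}

Thresholding followed by refitting was proposed for the Dantzig selector in
\cite{CT07} and analyzed in \cite{Zhou09}. An earlier form of
Theorem~\ref{thm:zhou}, under $\RE(s_0,6,X)$, appears in \cite{Zhou10}. Van de
Geer, B\"uhlmann and Zhou \cite{GBZ11} prove related bounds for possibly
misspecified models, with a different oracle set and a restricted eigenvalue
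for sets of size $2s_0$. Their bounds already have, in order of magnitude, the
linear dependence on the condition number noted above. The analyses of the
Thresholded Lasso in \cite{Zhou10,GBZ11,Zhou23} all pass through an $\ell_2$
bound for $\beta_{\init}$. Belloni and Chernozhukov \cite{BC13} study least
squares after the Lasso and its thresholded versions, with the help of a bound
on the size of the Lasso support. No such bound is needed here.

The ingredients of our two lemmas have precedents. Lemma~\ref{lem:lasso} is a
variant of \cite[Theorem 1]{BC13}, which builds on \cite{BRT09} and likewise
uses a wider cone for the $\ell_1$ bound. We prove it in order to obtain the
constants we need. The first step in the proof of Lemma~\ref{lem:round} is the
dual form of the sparse representation of a polytope due to Cai and Zhang
\cite{CZ14}; see also \cite{XX13}. Their proof of sharp restricted isometry
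conditions also charges the large entries of a tail against its $\ell_1$ mass,
and uses a midpoint identity akin to \eqref{eq:reflect}. For sharp restricted
isometry conditions for the Lasso itself, see the recent paper \cite{RZ26}.
What we add is the application of these devices to the discarded Lasso
coefficients through \eqref{eq:identity}, which removes the $\ell_2$ analysis of
the initial estimator.

\section{Proof sketch for the main result}
\label{sec:sketch}

Let $U=I\cup T_0$ and $g=(\beta_{\init})_{I^c}$. By Lemma~\ref{lem:lasso}, the
Lasso has $\ell_1$ mass at most $s_0t_0$ outside $T_0$. Each selected variable
outside $T_0$ uses at least $t_0$ of this mass. Hence $|U|\le2s_0$, and the mass
outside $U$ is at most $(2s_0-|U|)t_0$. In any one inner product, the part of
$g$ outside $U$ can therefore be replaced by $2s_0-|U|$ entries of size at most
$t_0$. These fit together with $U$ in a set of size $2s_0$, on which $X$ is well
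conditioned.

The vector $X(\hat\beta-\beta_U)$ is a signed sum of orthogonal projections of
four vectors: $\epsilon$, $X\beta_{U^c}$, $Xh$ and $Xg$. The first three terms
have small norm, by the definition of $\T_a$, by \eqref{eq:s0} and by
Lemma~\ref{lem:lasso}. Lemma~\ref{lem:round} handles the fourth.

\section{Proofs}
\label{sec:proofs}

We work on $\T_a$ and write $b=\beta_{\init}$. Divide $X$ by $\sqrt n$, divide
$\beta$, $b$ and $\hat\beta$ by $\lambda\sigma$, and divide $Y$ and $\epsilon$
by $\sqrt n\,\lambda\sigma$. In these units $Y=X\beta+\epsilon$ still holds, $b$
minimizes $\frac12\twonorm{Y-Xb}^2+d_0\norm{b}_1$, the threshold is $C_4$, and
$\norm{X^T\epsilon}_\infty\le d_0/2$. We use two standard facts.

First, $|\beta_j|<1$ outside $T_0$, since otherwise $s_0+1$ terms of the sum in
\eqref{eq:s0} would equal $1$. Hence for every $U\supseteq T_0$ the
$(s-s_0)$-sparse vector $\beta_{U^c}$ satisfies
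\begin{equation}
\label{eq:tail}
\twonorm{\beta_{U^c}}^2\le s_0,\qquad \twonorm{X\beta_{U^c}}\le B:=\sqrt{Ls_0}.
\end{equation}
Second, let $v$ be $2s_0$-sparse and let $J$ index its $s_0$ largest entries in
absolute value. Then $v_{J^c}$ is no larger than $v_J$ in either $\ell_1$ or
$\ell_2$ norm, so \eqref{eq:RE} gives
\begin{equation}
\label{eq:mu}
\twonorm{v}\le\sqrt2\,\twonorm{v_J}\le\sqrt2\,K_3\twonorm{Xv}.
\end{equation}
In particular $\mu>0$.

\subsection{Proof of Theorem~\ref{thm:main}}

Let $U=I\cup T_0$ and $g=b_{I^c}$. Since $b=h$ outside $T_0$,
Lemma~\ref{lem:lasso} gives
\[
C_4|I\setminus T_0|+\norm{g_{U^c}}_1\le\norm{h_{T_0^c}}_1\le D_*s_0\le C_4s_0 .
\]
Thus $|I\setminus T_0|\le s_0D_*/C_4$. As $|U|=s_0+|I\setminus T_0|$, we also
get $|U|\le2s_0$ and $\norm{g_{U^c}}_1\le(2s_0-|U|)C_4$. Moreover
$\norm{g}_\infty\le C_4$, and $g_U$ is supported on $T_0$. So $U$ and $g$
satisfy the hypotheses of Lemma~\ref{lem:round} with $t=C_4$. Because $\mu>0$
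and $|I|\le2s_0$, the equation $X\hat\beta=P_IY$ determines $\hat\beta$.

Since $I\subseteq U$, the matrix $Q=P_U-P_I$ is an orthogonal projection. The
vector $\beta_U-(g-h)=b_I+\beta_{I\setminus T_0}$ is supported on $I$, so
\[
X\beta_U-P_IX\beta_U=QX\beta_U=QXg-QXh .
\]
Choose $f$ supported on $U$ with $Xf=QXg$. Substituting
$Y=X\beta_U+X\beta_{U^c}+\epsilon$ in $X\hat\beta=P_IY$, we obtain
\begin{equation}
\label{eq:identity}
X(\hat\beta-\beta_U+f)=P_I\epsilon+P_IX\beta_{U^c}+QXh .
\end{equation}
To bound the noise term, write $P_I\epsilon=Xw$ with $w$ supported on $I$. By
\eqref{eq:mu},
\[
\twonorm{P_I\epsilon}^2=\ip{X^T\epsilon,w}\le\tfrac12d_0\sqrt{2s_0}\,\twonorm{w}
\le d_0K_3\sqrt{s_0}\,\twonorm{P_I\epsilon},
\]
so $\twonorm{P_I\epsilon}\le d_0K_3\sqrt{s_0}$. The other two terms on the right
of \eqref{eq:identity} are bounded by \eqref{eq:tail} and
Lemma~\ref{lem:lasso}. Since $\hat\beta-\beta_U+f$ is supported on $U$,
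\[
\sqrt\mu\,\twonorm{\hat\beta-\beta_U+f}\le\big(2\sqrt L+\tfrac52d_0K_3\big)\sqrt{s_0}.
\]
Next, $\twonorm{Xf}^2=\ip{Xf,Xg}$ because $Q$ is an orthogonal projection, so
Lemma~\ref{lem:round} gives $\sqrt\mu\,\twonorm{f}\le C_4\sqrt{Ms_0}$. The sum of
these two bounds controls $\sqrt\mu\,\twonorm{\hat\beta-\beta_U}$. Finally,
\[
\twonorm{\hat\beta-\beta}^2=\twonorm{\hat\beta-\beta_U}^2+\twonorm{\beta_{U^c}}^2
\le\twonorm{\hat\beta-\beta_U}^2+s_0,
\]
which proves \eqref{eq:main}. \qed

\subsection{Proof of Lemma~\ref{lem:lasso}}

Put $x=\twonorm{Xh}$, $u=\norm{h_{T_0}}_1$ and $v=\norm{h_{T_0^c}}_1$. By
optimality, $X^T(Y-Xb)$ is $d_0$ times a subgradient of the $\ell_1$ norm at
$b$. Since $Y-Xb=\epsilon+X\beta_{T_0^c}-Xh$, it follows that
\[
d_0(v-u)\le d_0\big(\norm{b}_1-\norm{\beta_{T_0}}_1\big)\le\ip{Y-Xb,Xh}
\le\tfrac12d_0(u+v)+Bx-x^2,
\]
that is,
\begin{equation}
\label{eq:basic}
d_0(v-3u)\le2x(B-x).
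\end{equation}
For the first claim we may assume $x>B$. Then $v\le3u$ by \eqref{eq:basic}, so
$u\le K_3\sqrt{s_0}\,x$ by \eqref{eq:RE}. Hence
$2x(x-B)\le3d_0K_3\sqrt{s_0}\,x$, and $x\le B+\frac32d_0K_3\sqrt{s_0}$.

For the second claim, if $v>4u$ then \eqref{eq:basic} gives $d_0v/4\le B^2/2$,
so $v\le2Ls_0/d_0$. Otherwise $u\le K_4\sqrt{s_0}\,x$ by \eqref{eq:RE}, and
\[
d_0v\le2x\big(B+\tfrac32d_0K_4\sqrt{s_0}-x\big)
\le\tfrac12\big(B+\tfrac32d_0K_4\sqrt{s_0}\big)^2
\le\big(L+\tfrac94d_0^2K_4^2\big)s_0 .
\]
In both cases $v\le D_*s_0$. \qed

\subsection{Proof of Lemma~\ref{lem:round}}

Put $m=2s_0-|U|\le s_0$, $\kappa=M/\mu\ge1$ and $z=X^TXf$. Let $J$ consist of
$m$ indices in $U^c$ at which $|z_j|$ is largest, or of all of $U^c$ if
$|U^c|<m$. Define $q_j=t\operatorname{sign}(z_j)$ for $j\in J$, and $q_j=0$
otherwise. Let $\tau$ be the largest $|z_j|$ on $U^c\setminus J$, with $\tau=0$
if that set is empty. Then
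\[
\ip{z,g_{U^c}}\le\tau\norm{g_{U^c}}_1+t\sum_{j\in J}(|z_j|-\tau)
\le t\sum_{j\in J}|z_j|=\ip{z,q}.
\]
Hence $\twonorm{Xf}^2\le\ip{Xf,X(g_U+q)}$. Expanding the square shows that this
is the same as
\begin{equation}
\label{eq:reflect}
\twonorm{X(2f-g_U-q)}^2\le\twonorm{X(g_U+q)}^2 .
\end{equation}
Both $2f-g_U-q$ and $g_U+q$ are supported on $U\cup J$, which has at most $2s_0$
elements. Therefore
\[
\twonorm{2f-g_U}^2+\twonorm{q}^2\le\kappa\big(\twonorm{g_U}^2+\twonorm{q}^2\big).
\]
As $\twonorm{g_U}^2$ and $\twonorm{q}^2$ are at most $s_0t^2$, we get
$\twonorm{2f-g_U}^2\le(2\kappa-1)s_0t^2$, and so
\[
4\twonorm{f}^2\le2\twonorm{2f-g_U}^2+2\twonorm{g_U}^2\le4\kappa s_0t^2 .
\]
This is the claimed bound. \qed

\subsection{Proof of Theorem~\ref{thm:zhou}}

Since $L/d_0\le D_1/3$ and $d_0K_4^2\le D_1/4$, we have
$D_*\le(\frac13+\frac9{16})D_1<D_1\le C_4$. So Theorem~\ref{thm:main} applies
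and gives $|I\setminus T_0|<s_0D_1/C_4\le s_0$. The three bounds on the model
size follow, because $|T_0|=s_0$ and $T_0\subseteq S$.

Let $r=\Lambda_{\max}(2s)/\mu\ge1$. We have $\Lambda_{\max}(2s)\ge M\vee L\vee1$,
$d_0\ge2$ and $K_3\ge1$, so
\[
\frac{C_4\sqrt M+2\sqrt L+\frac52d_0K_3}{\sqrt\mu}
\le\sqrt r\,\big(C_4+\sqrt L+1+\tfrac52d_0K_3\big)\le\sqrt r\,(C_4+D_0').
\]
The constant in \eqref{eq:main} is thus at most $r\,((C_4+D_0')^2+1)$. Finally,
$\Lambda_{\min}(2s)\le\mu$ gives
\[
r=\frac32+\frac{(r-1)^2-(r-2)^2}{2}
\le\frac32+\frac{(\Lambda_{\max}(2s)-\Lambda_{\min}(2s))^2}{2\mu^2},
\]
so that constant is at most $D_4^2$. \qed

\section{Conclusion}
\label{sec:conclusion}

The sparse oracle inequalities of \cite{Zhou23} follow, with their constants,
from a prediction bound and an $\ell_1$ bound for the Lasso, one sparse
replacement of the discarded coefficients, and one projection identity. The
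optimality of $\beta_{\init}$ is used only in Lemma~\ref{lem:lasso}. Under the
same design condition, Theorem~\ref{thm:main} therefore holds for any initial
estimator that satisfies the two bounds of that lemma.

\end{document}
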